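# A short construction of wandering domains with nearly bounded orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo-Simón and Sixsmith showed that a wandering domain of prescribed shape can enter and leave a bounded domain on a prescribed schedule, and hence can lie in it for a set of times of density one. We give a short proof of their theorem from the classical theorems of Runge, Hurwitz and Montel. The argument allows any set of visiting times with arbitrarily long gaps, a condition that recent work shows to be necessary.

## 1. Introduction

Given an entire function $f$, write $f^n$ for its $n$th iterate. The *Fatou set* $F(f)$ is the largest open set on which the iterates form a normal family, and the *Julia set* is $J(f)=\mathbb C\setminus F(f)$; see [Ber93] for background. A component $U$ of $F(f)$ is a *wandering domain* if the sets $f^n(U)$, $n\ge0$, lie in distinct components of $F(f)$. Polynomials have no such components [Sul85], but transcendental entire functions may have them [Bak76].

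Whether a wandering domain can have a bounded orbit was a long-standing question. It was recently answered in the negative [DPU26, PRW26, Ye26b], by a method introduced in [Ye26a]. Before that, Pardo-Simón and Sixsmith [PS24] had shown that the orbit can be *nearly bounded*, in the sense that $f^n(U)$ lies in a fixed bounded domain for a set of $n$ of density one. Our purpose is to simplify their construction.

Like them, we obtain $f$ by repeated approximation. This method goes back to Eremenko and Lyubich [EL87]. We use the inductive form due to Boc Thaler [BT21] and developed by Martí-Pete, Rempe and Waterman [MRW25], in which the iterates are kept injective near $\overline U$ while nearby points are split off. From [PS24] we retain the idea of contracting an image of $\overline U$ into a set found by pulling back.

The difference lies in how that set is found. In [PS24] the orbit is delayed near a repelling fixed point and then steered along chains of translated sets that avoid its earlier positions. Injectivity and inverse branches are controlled along these chains, and a separate attracting basin fixes the boundary of $U$. We replace all of this by one covering property: each disc in a fixed sequence is mapped over itself, its predecessors and its successor. Coverings of this kind are a familiar way to prescribe the orbits of single points, for instance in the annular itineraries of Rippon and Stallard [RS15]. Here we create them next to the images of $\partial U$, so that they also put $\partial U$ in the Julia set.

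A compact set is *full* if its complement in $\mathbb C$ is connected, and a domain $U$ is *regular* if $U=\operatorname{int}\overline U$. The theorem in question is the following.

**Theorem 1.1** ([PS24, Theorem 1.1]). *Suppose that $U$ is a regular domain with full compact closure. Let $(n_j)_{j\in\mathbb N}$ and $(m_j)_{j\in\mathbb N}$ be sequences in $\mathbb N$, the second strictly increasing, and put $M_p=\sum_{i=1}^p(n_i+m_i)$, with $M_0=0$. Then there exist a bounded domain $D$ and a transcendental entire function $f$, having $U$ as a wandering domain, such that for each $n\in\mathbb N$ we have $f^n(U)\subset D$ if*
$$M_p<n\le M_p+n_{p+1}\quad\text{for some }p\ge0,\tag{1.1}$$
*and $f^n(U)\subset\mathbb C\setminus\overline D$ otherwise.*

We prove a more general statement. Say that $S\subset\mathbb N$ has *arbitrarily long gaps* if $\mathbb N\setminus S$ contains arbitrarily long runs of consecutive integers.

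**Theorem 1.2.** *Suppose that $U$ is a regular domain with full compact closure, that $D$ is an open disc containing $\overline U$, and that $S\subset\mathbb N$ has arbitrarily long gaps. Then there is a transcendental entire function $f$, having $U$ as a wandering domain, such that*
$$f^n(U)\subset D\quad\text{for }n\in S,\qquad f^n(U)\subset\mathbb C\setminus\overline D\quad\text{for }n\in\mathbb N\setminus S.$$

The set of $n$ satisfying (1.1) has gaps of lengths $m_1,m_2,\dots$, so Theorem 1.1 is a special case. We also recover [PS24, Corollary 1.2].

**Corollary 1.3.** *For $U$ and $D$ as in Theorem 1.2 and any $\lambda\in[0,1]$, there is a transcendental entire function $f$, having $U$ as a wandering domain, such that*
$$\lim_{k\to\infty}\frac{\#\{n\le k: f^n(U)\subset D\}}{k}=\lambda.$$

The further results of [PS24], on orbits that concentrate at prescribed points, are not treated here.

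*Remark.* The hypothesis on $S$ cannot be weakened. If the gaps of $S$ have length at most $L$, then $f^n(U)$ lies in the compact set $\bigcup_{i=0}^Lf^i(\overline D)$ for all $n\ge\min S$. But the orbit of a wandering domain of a transcendental entire function is unbounded, by [DPU26, Theorem A] or [PRW26, Theorem 1.2]. These results are not used in our proofs.

## 2. Preliminaries

### 2.1. Notation

We write $\mathbb N=\{1,2,\dots\}$, $\widehat{\mathbb C}=\mathbb C\cup\{\infty\}$ and $D(a,r)=\{z:|z-a|<r\}$. A property holds *near* a set if it holds on some open neighbourhood of that set. For a holomorphic map $\phi$ on an open set $\Omega$, the iterate $\phi^n$ is defined on the open set of those $z$ with $z,\phi(z),\dots,\phi^{n-1}(z)\in\Omega$. If $\phi$ is non-constant on every component of $\Omega$, then $\phi$ and its iterates are open maps.

### 2.2. Approximation

We use Runge's theorem in the following classical form; see [Rem98, Chapter 13].

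**Theorem 2.1** (Runge). *Let $\Omega\subset\mathbb C$ be an open set whose components are all simply connected. Then every holomorphic function on $\Omega$ is a locally uniform limit of polynomials.*

The next two lemmas are standard, and related statements appear in [MRW25, Section 2]. We include their proofs.

**Lemma 2.2.** *Let $g$ be an open holomorphic map on an open set $G$, and let $g_\nu$ be holomorphic functions converging to $g$ locally uniformly on $G$. Let $L$ be compact.*

*(a) If $L\subset G$ and $g$ is injective near $L$, then $g_\nu$ is injective near $L$ for all large $\nu$.*

*(b) If $L\subset g(G)$, then $L\subset g_\nu(G)$ for all large $\nu$.*

*Proof.* (a) Take a compact neighbourhood $L'\subset G$ of $L$ near which $g$ is injective. If the assertion fails, then along a subsequence there are distinct $x_\nu,y_\nu\in L'$ with $g_\nu(x_\nu)=g_\nu(y_\nu)$, $x_\nu\to x$ and $y_\nu\to y$. Then $g(x)=g(y)$, so $x=y$. Thus $g_\nu-g_\nu(x_\nu)$ has two zeros tending to $x$, while its limit $g-g(x)$ has a simple zero there. This contradicts Hurwitz's theorem.

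(b) Otherwise, along a subsequence there are $w_\nu\in L\setminus g_\nu(G)$ with $w_\nu\to w\in L$. The functions $g_\nu-w_\nu$ have no zeros in $G$, while their limit $g-w$ has an isolated zero. This again contradicts Hurwitz's theorem. ∎

**Lemma 2.3.** *If $K$ is a full compact subset of an open set $V\subset\mathbb C$, then there is an open set $W$, with $K\subset W\subset V$, whose components are all simply connected.*

*Proof.* The set $\widehat{\mathbb C}\setminus V$ is a compact subset of the domain $\widehat{\mathbb C}\setminus K$. Cover it by finitely many closed spherical discs in that domain, and join these by arcs in that domain. The union of the discs and arcs is a continuum, so its complement $W$ in $\widehat{\mathbb C}$ has simply connected components. ∎

## 3. Proof of Theorem 1.2

### 3.1. Setting and idea of proof

Consider the discs
$$B_k=D(3k,1)\quad(k\ge-1),\qquad \Delta_j=\{z:|z|\le3j-2\}\quad(j\ge0).$$
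The $B_k$ have pairwise disjoint closures, and $B_0\cup\dots\cup B_{j-1}\subset\Delta_j$. We shall prescribe which disc contains each image of $\overline U$.

**Proposition 3.1.** *Let $K\subset B_0$ be a non-empty full compact set. Let $(s_n)_{n\ge0}$ be an unbounded sequence of non-negative integers with $s_0=0$ and $s_{n+1}\le s_n+1$ for all $n$. Then there is a transcendental entire function $f$ such that $\partial K\subset J(f)$ and*
$$f^n(K)\subset B_{s_n}\quad\text{for all }n\ge0.$$

*Proof of Theorem 1.2, using Proposition 3.1.* After an affine change of coordinates, $D=B_0$. Put $s_0=0$, and for $n\in\mathbb N$ put $s_n=0$ if $n\in S$ and $s_n=s_{n-1}+1$ otherwise. This sequence is unbounded because $S$ has arbitrarily long gaps. Apply the proposition with $K=\overline U$. Then $f^n(U)\subset D$ for $n\in S$, and $f^n(U)\subset\mathbb C\setminus\overline D$ for $n\in\mathbb N\setminus S$.

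On $U$ the iterates omit $B_{-1}$, so $U\subset F(f)$ by Montel's theorem. As $U$ is regular, $\partial U=\partial K\subset J(f)$, and so $U$ is a component of $F(f)$. Since $U$ is bounded and $f$ is open, we have $\partial f^n(U)\subset f^n(\partial U)\subset J(f)$, so each $f^n(U)$ is also a component of $F(f)$. If two of these coincided, then $(s_n)$ would be eventually periodic, and hence bounded. Therefore $U$ is a wandering domain. ∎

The idea behind the proposition is as follows. When the orbit of $K$ first reaches $B_j$, we are still free to choose the function there. We take a small set beside the image of $K$ and expand it over $B_{-1},\dots,B_{j+1}$. Together with the earlier expansions, this provides a point that follows the required itinerary up to its first visit to $B_{j+1}$. We then contract the image of $K$ into a small disc around such a point.

### 3.2. Proof of Proposition 3.1

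Let $N_j$ be the least $n$ with $s_n=j$. The hypotheses on $(s_n)$ show that $N_j$ exists, that $0=N_0<N_1<\cdots$, and that
$$s_n<j\quad\text{for }n<N_j.\tag{3.1}$$
Fix a sequence $(a_k)_{k\ge0}$ in $\partial K$ such that every point of $\partial K$ is the limit of a subsequence.

For a holomorphic map $\phi$ on an open set $\Omega$, consider the open sets
$$X_N(\phi)=\{z:\phi^n(z)\text{ is defined and lies in }B_{s_n}\text{ for }0\le n\le N\}.$$
We call $\phi$ *$j$-admissible* if the following hold:

(i) $K\subset X_{N_j}(\phi)$, and $\phi^{N_j}$ is injective near $K$;

(ii) $\phi(B_k\cap\Omega)\supset\Delta_{k+2}$ for $0\le k<j$;

(iii) for $0\le k<j$, there is $p_k\in X_{N_k}(\phi)\cap D(a_k,2^{-k})$ with $\phi^{N_k+1}(p_k)\in B_{-1}$.

By (3.1), these conditions involve only the values of $\phi$ on $B_0\cup\dots\cup B_{j-1}$.

**Claim 1.** *Let $\phi$ be open and $j$-admissible, and let $g_\nu$ be entire functions converging to $\phi$ locally uniformly on $\Omega$. Then $g_\nu$ is $j$-admissible for all large $\nu$.*

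*Proof of claim.* By induction on $n$, we have $g_\nu^n\to\phi^n$ locally uniformly wherever $\phi^n$ is defined. The conditions on the orbits of $K$ and of the points $p_k$ say that finitely many iterates map certain compact sets into certain open discs, so they hold for $g_\nu$ when $\nu$ is large. The injectivity in (i) persists by Lemma 2.2(a), applied to $\phi^{N_j}$. Condition (ii) persists by Lemma 2.2(b), applied to $\phi$ on $B_k\cap\Omega$. ∎

**Claim 2.** *Let $P$ be a non-constant $j$-admissible polynomial, where $j\ge0$, and let $\varepsilon>0$. Then there is a $(j+1)$-admissible polynomial within $\varepsilon$ of $P$ on $\Delta_j$.*

*Proof of claim.* Write $N=N_j$ and $g=P^N$. By (i), $g$ is injective on an open set $V$ with $K\subset V\subset X_N(P)$. Since $a_j\in\partial K$, there is an open disc $A$ with
$$\overline A\subset(V\setminus K)\cap D(a_j,2^{-j}).$$
Lemma 2.3 gives an open set $W$, with simply connected components, such that $K\subset W\subset V\setminus\overline A$. Then $g(A)$ and $g(W)$ are disjoint subsets of $B_j$. Hence
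$$\Omega=D(0,3j-1)\cup g(A)\cup g(W)$$
is a disjoint union of three open sets, the first being empty if $j=0$. All its components are simply connected, because $g$ is a homeomorphism on $V$. We define a map $\phi$ on $\Omega$ in two steps.

First, let $\phi=P$ on $D(0,3j-1)$, and on $g(A)$ let $\phi$ be an affine map with $\phi(g(A))\supset\Delta_{j+2}$. Since $D(0,3j-1)\supset\Delta_j$, we have $V\subset X_N(\phi)$ and $\phi^N=g$ on $V$, and $\phi$ inherits (ii) and (iii) from $P$ for $k<j$. These conditions also hold for $k=j$, because $g(A)\subset B_j$ and $\phi^{N+1}(A)\supset\Delta_{j+2}\supset B_{-1}$.

Next, put $M=N_{j+1}-N-1\ge0$. For the map defined so far, let $Y$ be the open set of points $w$ such that
$$\phi^i(w)\text{ is defined and lies in }B_{s_{N+1+i}}\quad\text{for }0\le i\le M.$$
If $N<n<N_{j+1}$, then $s_n\le j$ by (3.1), and $B_{s_{n+1}}\subset\Delta_{s_n+2}$ because $s_{n+1}\le s_n+1$. So, by (ii), every point of $B_{s_{n+1}}$ has a preimage under $\phi$ in $B_{s_n}$. Taking $M$ successive preimages of a point of $B_{j+1}$, we see that $Y\ne\emptyset$. Being open, the map $\phi^M$ has a non-critical point in $Y$, and so is injective on some disc $Y'\subset Y$. On the bounded set $g(W)$, define $\phi$ to be a non-constant affine map $h$ with $h(g(W))\subset Y'$.

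Now $W\subset X_{N_{j+1}}(\phi)$, and on $W$ the map
$$\phi^{N_{j+1}}=\phi^M\circ h\circ g$$
is injective. Thus $\phi$ is open and $(j+1)$-admissible. By Theorem 2.1 it is a locally uniform limit of polynomials on $\Omega$, and by Claim 1 all but finitely many of these are as required. ∎

The identity is $0$-admissible, so Claim 2 gives a $1$-admissible polynomial $f_1$. Suppose that $j\ge1$ and that a $j$-admissible polynomial $f_j$ has been chosen. It is non-constant by (ii). Claim 1, applied to the restriction of $f_j$ to $\operatorname{int}\Delta_j$, shows that there is $\varepsilon_j>0$ such that every entire function within $\varepsilon_j$ of $f_j$ on $\Delta_j$ is $j$-admissible. If $j\ge2$, we also require $\varepsilon_j\le\varepsilon_{j-1}/2$. By Claim 2, there is a $(j+1)$-admissible polynomial $f_{j+1}$ within $\varepsilon_j/2$ of $f_j$ on $\Delta_j$.

The discs $\Delta_j$ increase and exhaust $\mathbb C$, so $(f_j)$ converges locally uniformly to an entire function $f$, and
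$$|f-f_j|\le\sum_{i\ge j}\varepsilon_i/2\le\varepsilon_j\quad\text{on }\Delta_j.$$
Hence $f$ is $j$-admissible for every $j$.

By (i), $f^n(K)\subset B_{s_n}$ for all $n$. By (ii), $f$ is non-constant and has a zero in each $B_k$, $k\ge0$, so it is transcendental. Finally, let $a\in\partial K$. By (iii), there are points $p_k$, a subsequence of which tends to $a$, with $f^{N_k+1}(p_k)\in B_{-1}$. On the other hand, the orbit of $a$ lies in $\bigcup_{i\ge0}B_i$, which has positive spherical distance from $B_{-1}$. So the iterates are not equicontinuous at $a$, and $a\in J(f)$. This proves Proposition 3.1. ∎

### 3.3. Proof of Corollary 1.3

The set $T=\{n\in\mathbb N:\lfloor\lambda n\rfloor>\lfloor\lambda(n-1)\rfloor\}$ has exactly $\lfloor\lambda k\rfloor$ elements in $[1,k]$. Removing the intervals $[2^i,2^i+i]$, $i\in\mathbb N$, deletes only $O((\log k)^2)$ of them. The resulting set $S$ therefore has density $\lambda$ and arbitrarily long gaps, and Theorem 1.2 applies. ∎

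## References

[Bak76] I. N. Baker, *An entire function which has wandering domains*, J. Austral. Math. Soc. Ser. A 22 (1976), 173–176.

[Ber93] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993), 151–188.

[BT21] L. Boc Thaler, *On the geometry of simply connected wandering domains*, Bull. Lond. Math. Soc. 53 (2021), 1663–1673.

[DPU26] K. Drach, L. Pardo-Simón and B. Učakar, *Bounded-orbit wandering domains do not exist*, arXiv:2609.30103.

[EL87] A. E. Eremenko and M. Yu. Lyubich, *Examples of entire functions with pathological dynamics*, J. London Math. Soc. (2) 36 (1987), 458–468.

[MRW25] D. Martí-Pete, L. Rempe and J. Waterman, *Eremenko's conjecture, wandering Lakes of Wada, and maverick points*, J. Amer. Math. Soc. (2025); arXiv:2108.10256.

[PRW26] N. Prochorov, L. Rempe and J. Waterman, *Absence of bounded-orbit wandering domains*, arXiv:2609.28279.

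[PS24] L. Pardo-Simón and D. J. Sixsmith, *Wandering domains with nearly bounded orbits*, Proc. Amer. Math. Soc. (2024); arXiv:2307.16682.

[Rem98] R. Remmert, *Classical Topics in Complex Function Theory*, Graduate Texts in Mathematics 172, Springer, 1998.

[RS15] P. J. Rippon and G. M. Stallard, *Annular itineraries for entire functions*, Trans. Amer. Math. Soc. 367 (2015), 377–399.

[Sul85] D. Sullivan, *Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou–Julia problem on wandering domains*, Ann. of Math. (2) 122 (1985), 401–418.

[Ye26a] Z. Ye, *Hyperbolic area of Fatou components and new proofs of no-wandering-domain theorems*, arXiv:2609.23834.

[Ye26b] Z. Ye, *Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products*, arXiv:2609.30067.
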